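\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\EE{\mathbb E}
\def\P{{\mathcal P}}\def\Q{{\mathcal Q}}
\def\Isom{{\rm Isom}}\def\dist{{\rm dist}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\ze{\zeta}
\def\eps{\varepsilon}\def\om{\omega}\def\bA{\bar A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Edge-Transitive Lattice Polytopes and Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\P$ be a polytope with vertices in a lattice $\Lambda$. Denote by $\Isom(\P)$ the group of affine transformations preserving $\Lambda$ and $\P$, and by $\Phi(\P)$ the set of primitive vectors of $\Lambda$ parallel to an edge of $\P$. Karpenkov \cite{Kar} classified the \emph{regular} lattice polytopes, those for which $\Isom(\P)$ is transitive on complete flags. Montagard and Ressayre \cite{MR} explained his list by showing that $\Phi(\P)$ is then a root system. They obtain the reflections by exchanging two flags which differ only in their vertex.

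The definition of $\Phi(\P)$ involves only the edges. We therefore call $\P$ \emph{edge-transitive} if $\Isom(\P)$ is transitive on edges, and ask whether the root system survives. This hypothesis supplies no reflection, and it does not pass to the faces. We prove that the root system survives nevertheless, with finitely many prime exceptions. A polytope is \emph{prime} if it is not affinely isomorphic to a product of two polytopes of positive dimension.

\begin{theo}\label{main}
There is a constant $d_0$ with the following property. If $\P$ is a prime edge-transitive lattice polytope of dimension at least $d_0$, then $\Phi(\P)$ is a root system of type $A_{n-1}$ or $D_n$. Moreover, $\P$ is affinely isomorphic to the convex hull of one of the following subsets of $\ZZ^n$:
\begin{enumerate}
\item[{\rm(I)}] all the vectors with $j$ coordinates $1$, $j$ coordinates $-1$ and $n-2j>0$ coordinates $0$;
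\item[{\rm(II)}] an even delta-matroid, that is, a subset of $\{0,1\}^n$ whose convex hull has all its edges of the form $\pm\eps_i\pm\eps_l$;
\item[{\rm(III)}] all the vectors of $\{0,\pm1\}^n$ whose support is a basis of a given matroid.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
Every edge-transitive lattice polytope $\P$ of dimension at least four is affinely isomorphic to a power of a prime polytope $\Q$. Except for finitely many affine classes of $\Q$, the set $\Phi(\P)$ is a root system of type $A_{n-1}^m$ or $D_n^m$, and the vertices of $\P$ lie in one orbit of its Weyl group.
\end{coro}

The closest earlier work is Euclidean. G\"oring and Winter \cite{GW} proved that edge-transitivity implies vertex-transitivity in dimension at least four. Winter \cite{Win} proved that such a polytope is determined by its graph, and recorded their classification as open. Using a theorem of Godsil \cite{God}, he classified the distance-transitive ones. Self \cite{Sel} recently proved a finiteness theorem for polytopes with regular $2$-faces, one dimension at a time. In Corollary~\ref{cor}, the exceptions are finite in number over all dimensions together.

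The proof is divided according to the number $a$ of triangles containing an edge. In Section~\ref{few} we show that the dimension of a prime polytope is bounded in terms of $a$. The tools are the Gaussian isoperimetric inequality, applied to the normal fan, and the quadratic forms invariant under the stabilizer of an edge. In Section~\ref{many} we let $a$ tend to infinity and show that the centers of large simplices provide an orthonormal frame. This step is modeled on Hoffman's use of large cliques \cite{Hof} and on the root system method of \cite{CGSS}. Those works concern integral Gram matrices, whereas here integrality is what has to be proved. In Section~\ref{class} we identify the polytopes in this frame, using the pivots familiar from matroid theory. No classification of finite groups or of polytopes is needed.

In toric terms, edge-transitivity means that the toric automorphisms of the polarized variety $X_\P$ are transitive on invariant curves. Outside the exceptions, the Weyl chambers refine the fan of $X_\P$. So $X_\P$ is dominated by the toric variety of Weyl chambers \cite{Pro}, as was shown in \cite{MR} for regular polytopes.

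\medskip\noindent{\bf Convention.}
A polytope is always considered inside its affine span. For root systems we follow \cite{Bou}.

\section{The Euclidean structure}

Let $\P$ be an edge-transitive lattice polytope of dimension $d\ge4$. Average a rational scalar product over the finite group $\Isom(\P)$, and scale it so that the edges have squared length $2$. Put the origin at the barycenter of the vertex set $X$, and let $G$ be the group of isometries of $\P$. By \cite[Theorem 1.1]{GW}, $G$ is transitive on $X$. Thus $\P$ is normalized in the following sense.

\begin{definition}
A Euclidean polytope centered at $0$ is \emph{normalized} if its isometry group is transitive on vertices and on edges, its edges have squared length $2$, and the scalar products of its vertices are rational.
\end{definition}

From now on $\P$ is normalized, and $V$ is its span. For $v\in X$, let $A_v$ be the set of vectors from $v$ to its neighbors, and put $k=|A_v|\ge d$. We have $\ip v\al=-1$ for $\al\in A_v$. The stabilizer $G_v$ has one orbit on $A_v$, or two orbits of the same size. The set $\Phi=\bigcup_vA_v$ is proportional to $\Phi(\P)$, because all edges have the same lattice length.

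We use the following theorem of Winter \cite[Section 5]{Win}: the coordinate functions of a centered vertex- and edge-transitive polytope span the eigenspace of the second largest eigenvalue of its graph. In particular the graph determines $\P$ up to affine isomorphism, and
\begin{equation}\label{eig}
\sum_{\al\in A_v}\al=-\lambda v,\qquad \lambda|v|^2=k,
\end{equation}
where $\lambda$ is an eigenvalue of the graph Laplacian. Being a positive rational algebraic integer, $\lambda$ is at least $1$.

For $x,y\in X$, put $\delta(x,y)=\frac12|x-y|^2$. Since $X$ lies on a sphere, $\delta$ is affine in each variable.

\begin{prop}\label{dist}
Let $x,y$ be distinct vertices and $\delta=\delta(x,y)$.
\begin{enumerate}
\item Either $x$ and $y$ are neighbors, or $\delta\ge2$.
\item If $\delta=2$, they have common neighbors $p,q$ with $p+q=x+y$.
\item If $\delta=2+\eps$ with $0<\eps<1$, their common neighbors form a non-empty clique $C$. We have $\eps\ge1/(3|C|+1)$, and the barycenter of $C$ is within $|C|^{-1/2}$ of the midpoint of $x$ and $y$.
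\end{enumerate}
\end{prop}

\begin{proof}
Write $y-x=\delta\sum_{\al\in A_x}p_\al\al$ with $p_\al\ge0$. Pairing with $x$ gives $\sum p_\al=1$. So there is a random neighbor $w$ of $x$ with mean $x+(y-x)/\delta$, and
\[
\EE\,\delta(w,y)=\delta-1.
\]
Hence $\delta\ge1$ for all distinct vertices. If $\delta<2$, some $w$ satisfies $\delta(w,y)<1$, so that $w=y$. This proves (1).

Let $m$ be the midpoint. If $\delta=2$, then $w$ is always a neighbor of $y$, and $w-m$ is a unit vector of mean zero. By (1), two distinct values of $w-m$ are orthogonal or opposite. They cannot all be orthogonal, which proves (2).

In case (3), the probability $p$ that $w\notin C$ is at most $\eps$, so $C$ is not empty. Its points are at squared distance $1-\eps/2$ from $m$, so they form a clique by (1). With $c=|C|$, the barycenter is at squared distance $1/c-\eps/2$ from $m$. Choose $z\in C$ which $w$ takes with probability at least $(1-p)/c$. Since $\delta(x,z)=\delta(y,z)=1$ and $\delta(w,z)\le4$, we have
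\[
1=\EE\,\delta(w,z)\le(1-p)-(1-p)/c+4p.
\]
Thus $\eps\ge p\ge1/(3c+1)$.
\end{proof}

So distinct elements $\al,\be$ of $A_v$ satisfy $\ip\al\be=1$ or $\ip\al\be\le0$. In the first case we call them \emph{adjacent}. Every element is adjacent to the same number $a$ of others. We say that $\al$ and $\be$ \emph{commute} if $v+\al+\be\in X$. They are then orthogonal, and $\be\in A_{v+\al}$.

\begin{prop}\label{local}
Let $\al,\be$ be distinct elements of $A_v$.
\begin{enumerate}
\item If they span a $2$-face, then $\ip\al\be\in\{1,0,-1\}$. In the last case the face is a regular hexagon and $\al+\be\in A_{v+\al}$.
\item Otherwise there is a relation
\begin{equation}\label{rel}
s\al+t\be=\sum_{\ze\in A_v\setminus\{\al,\be\}}c_\ze\ze,\qquad s,t,c_\ze\ge0,\quad s+t=\sum c_\ze=1.
\end{equation}
In particular, they span a $2$-face if some linear form is larger on both of them than on all other elements of $A_v$.
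\item If $-1<\ip\al\be<0$, some element of $A_v$ is adjacent to both. If $\ip\al\be\le-1$, none is.
\item If they are orthogonal and do not commute, then $\al+\be=\xi+\xi'$, where $\xi,\xi'\in A_v$ are adjacent to both.
\end{enumerate}
\end{prop}

\begin{proof}
A $2$-face is inscribed and equilateral, hence regular. Its angle has a rational cosine, so it has $3$, $4$ or $6$ sides. This gives (1). Assertion (2) says that a non-edge of the vertex figure meets the convex hull of the other vertices.

If $-1<\ip\al\be<0$, pairing (\ref{rel}) with $\al+\be$ yields a $\ze$ with $\ip\ze{\al+\be}>1$, which is adjacent to both. If $\ip\al\be\le-1$ and $\ze$ is adjacent to both, then $|\al+\be-\ze|^2\le0$. This contradicts $\ip v{\al+\be-\ze}=-1$.

For (4), apply Proposition~\ref{dist}(2) to $v+\al$ and $v+\be$. We get $\delta(v,p)+\delta(v,q)=2$. Neither $p$ nor $q$ equals $v$, so both are neighbors of $v$.
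\end{proof}

\section{Two reductions}

\begin{prop}\label{prime}
A normalized polytope is an orthogonal power of a prime normalized polytope. If it is prime, $A_v$ is not the union of two non-empty mutually orthogonal subsets.
\end{prop}

\begin{proof}
Suppose that $A_v=A'\cup A''$ is such a union, with spans $V'$ and $V''$. By Proposition~\ref{local}(4), the elements of $A'$ commute with those of $A''$. So if $\al\in A'$ and $w=v+\al$, then $A''\subset A_w$. Let $\be\in A_w\setminus A''$. Each $\ga\in A''$ already has $a$ adjacent elements in $A''$, so $\ip\be\ga\le0$. The component $\be''$ of $\be$ in $V''$ lies in the cone of $A''$, because $\al+\be$ lies in the cone of $A_v$. Therefore $|\be''|^2\le0$ and $\be\in V'$.

By connectedness of the graph, all tangent cones split along $V'\oplus V''$. So every facet normal lies in $V'$ or $V''$, and $\P$ is a product. The group $G$ permutes the factors of the finest such splitting transitively. These factors are therefore congruent and normalized. They are prime, because an inscribed parallelogram is a rectangle, so that an inscribed product is orthogonal.
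\end{proof}

The group $G$ preserves the lattice generated by $\Phi$. By Minkowski's bound on finite subgroups of ${\rm GL}_d(\ZZ)$, the number of vertices is bounded in terms of $d$. By Winter's theorem, there are thus finitely many affine classes of normalized polytopes in each dimension.

The second reduction is a passage to the limit. Consider a sequence of prime normalized polytopes whose dimensions tend to infinity. To prove Theorem~\ref{main}, it suffices to find one term satisfying its conclusion. After extraction, $a$ is constant or tends to infinity.

Choose a base vertex $v$ in each term, and fix a non-principal ultrafilter. The word \emph{eventually} means for a set of indices in the ultrafilter. Bounded sequences of vectors have limits in the ultraproduct of the spaces $V$, which is a Hilbert space. Let $\bA_v$ be the set of limits of sequences of elements of $A_v$. We use one letter for a sequence and its limit.

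Sequences which are eventually distinct give distinct elements of $\bA_v$, with scalar product $1$ or at most $0$. An assertion about the scalar products of boundedly many edges which holds throughout the limit also holds eventually, up to any prescribed error, uniformly in these edges. Indeed, a sequence of counterexamples would have a limit.

\section{Polytopes with few triangles}\label{few}

In this section $a$ is constant, and we obtain a contradiction. All bounds depend only on $a$, unless stated otherwise.

\subsection{Links}

Two elements of $A_v$ are \emph{linked} if their scalar product is $1$ or at most $-1$. We give length $2$ to positive links and length $3$ to negative links, and denote the resulting path distance on $A_v$ by $\dist_v$. By Proposition~\ref{local}, two elements which do not commute are linked or are adjacent to a common element. Thus
\begin{equation}\label{four}
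\al\text{ and }\be\text{ commute if }\dist_v(\al,\be)>4.
\end{equation}
By Proposition~\ref{prime}, $\dist_v$ is finite. Pairing (\ref{eig}) with $\al$ shows that $\al$ has at most $a+1$ negative links. So at most $b=(a+1)^2+1$ elements, including $\al$, do not commute with $\al$.

\begin{prop}\label{gap}
The scalar products of elements of $A_v$ which lie in the interval $(-1,0)$ stay away from both of its endpoints.
\end{prop}

\begin{proof}
At $0$, use Proposition~\ref{dist}(3) with $|C|\le a+1$. At $-1$, let $\ze$ be adjacent to $\al$ and $\be$, and put $x=\al+\be-\ze$. By (\ref{eig}),
\[
1\le\lambda=\sum_{\xi\in A_v}\ip\xi x\le3b\sqrt2\,|x|,
\qquad |x|^2=2+2\ip\al\be. \qedhere
\]
\end{proof}

So two elements which are orthogonal, or linked, in the limit are eventually so.

\begin{prop}\label{gauss}
For every $s$ there is $p>0$, depending only on $s$, with the following property. If $Y\subset X$ is non-empty and each of its elements has at most $s$ neighbors outside $Y$, then $|Y|\ge p|X|$.
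\end{prop}

\begin{proof}
Give $V$ the standard Gaussian measure $\mu$. The normal cones $N_v$ of the vertices have measure $1/|X|$. By edge-transitivity, all the walls between them have the same Gaussian area $\om$. The divergence theorem and (\ref{eig}) give
\[
\int_{N_v}x\,d\mu(x)=-\frac{\om}{\sqrt2}\sum_{\al\in A_v}\al=\frac{\om\lambda}{\sqrt2}\,v .
\]
The left side has norm at most $\int_{N_v}|x|\,d\mu\le\sqrt d/|X|$, and $\lambda|v|=\sqrt{\lambda k}\ge\sqrt d$. Hence $\om\le\sqrt2/|X|$.

The union of the cones of $Y$ has measure $y=|Y|/|X|$ and Gaussian perimeter at most $\sqrt2\,sy$. By the Gaussian isoperimetric inequality \cite{Bor,ST}, this perimeter is at least the perimeter $I(y)$ of a half-space of measure $y$. Since $I(y)/y\to\infty$ as $y\to0$, the proposition follows.
\end{proof}

For $\ga,\be\in\Phi$, let $D(\ga,\be)$ be the minimum of $\dist_x(\ga,\be)$ over the vertices $x$ with $\ga,\be\in A_x$. It is infinite if there is no such vertex.

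\begin{prop}\label{ball}
Given $\ga\in\Phi$, the number of $\be$ with $D(\ga,\be)\le r$ is bounded in terms of $a$ and $r$.
\end{prop}

\begin{proof}
Consider a path of links $\ga=\be_0,\dots,\be_l$ occurring at some vertex, and the set $Y$ of vertices at which it occurs. If $x\in Y$ and $\al\in A_x$ commutes with all the $\be_i$, then $x+\al\in Y$. So Proposition~\ref{gauss} applies with $s=(l+1)b$. At most $(2a+1)^l$ such paths occur at a given vertex. Hence there are at most $(2a+1)^l/p$ in all.
\end{proof}

\subsection{An infinite line}

Since $k\to\infty$, Proposition~\ref{ball} gives pairs $\ga,\be$ for which $D(\ga,\be)$ is finite and tends to infinity. We choose the base vertex $v$, and a path of links in $A_v$, realizing this minimum. Numbering the path from its middle, we obtain a sequence $(\al_i)_{i\in\ZZ}$ in $\bA_v$. Each of its finite segments is a shortest path.

\begin{prop}\label{line}
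In the limit, $\ip{\al_i}{\al_{i+1}}=\pm1$. Non-consecutive terms commute, and no two consecutive links are both positive.
\end{prop}

\begin{proof}
Non-consecutive terms are not linked. By (\ref{four}) they commute, except perhaps when they are separated by exactly two positive links. Choose signs so that the vectors $u_i=\pm\al_i$ satisfy $\ip{u_i}{u_{i+1}}\le-1$. Then $\ip{u_i}{u_{i+2}}\le0$. For $z_i=\max(0,1-|i|/L)$, we have
\[
0\le\Big|\sum z_iu_i\Big|^2=\frac2L+2\sum z_iz_{i+1}\big(1+\ip{u_i}{u_{i+1}}\big)+2\sum z_iz_{i+2}\ip{u_i}{u_{i+2}}.
\]
Letting $L\to\infty$ gives $\ip{u_i}{u_{i+1}}=-1$ and $\ip{u_i}{u_{i+2}}=0$.

Suppose that $\al_{i-1}$ and $\al_{i+1}$ do not commute. They are separated by two positive links, and $\al_{i-1}+\al_{i+1}=\xi+\xi'$ with $\xi,\xi'$ adjacent to $\al_{i-1}$. Pair this equality with $\al_{i+2}$. If the next link is positive, one of $\xi,\xi'$ is adjacent to $\al_{i+2}$. This gives $\dist_v(\al_{i-1},\al_{i+2})\le4$ instead of $6$. If it is negative, one of them is not orthogonal to $\al_{i+2}$, which gives at most $6$ instead of $7$. So $\al_{i-1}$ and $\al_{i+1}$ commute.

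Finally, suppose that both links at $\al_i$ are positive. The set $A_{v+\al_i}$ contains every term $\al_j$ of the path with $|j-i|\ge2$. It also contains $\al_{i-1}+\al_{i+1}-\al_i$, whose scalar product with $\al_{i\pm2}$ is that of $\al_{i\pm1}$. We obtain a shorter path at $v+\al_i$, contrary to the choice of $v$.
\end{proof}

The $u_i$ have the Gram matrix of the simple roots of $A_\infty$. So their closed span has an orthonormal basis $(e_i)_{i\in\ZZ}$ with $u_i=e_{i-1}-e_i$. The vector $e_i$ lies in the closed span of the $u_j$ with $j\le i$, and also in that of the $u_j$ with $j>i$. For every $\ze\in\bA_v$,
\begin{equation}\label{null}
\sum_j\ip\ze{u_j}=0.
\end{equation}

\begin{prop}\label{neg}
Suppose that the link between $\al=\al_i$ and $\be=\al_{i+1}$ is negative. Let $S$ be the set of elements of $\bA_v$ adjacent to $\al$ and orthogonal to $\be$. Define $T$ by exchanging $\al$ and $\be$. The elements of $S$ commute with $\be$, and those of $T$ with $\al$. Either $\al$ and $\be$ eventually span a hexagon, or
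\[
\al+\be=\sum_{\ze\in S\cup T}c_\ze\ze,\qquad c_\ze\ge0,\qquad\sum_Sc_\ze=\sum_Tc_\ze=1.
\]
\end{prop}

\begin{proof}
We may assume $u_i=\al$ and $u_{i+1}=\be$. We first show that $\ze\in S$ is orthogonal to every $\al_j$ with $j>i$. For $j\ge i+3$ this follows from (\ref{four}), since $\dist_v(\al_i,\al_j)\ge7$.

Suppose that $y=\ip\ze{\al_{i+2}}\ne0$. Then $y<0$, since $\dist_v(\al_i,\al_{i+2})\ge5$. For $j\le i-2$ we have $\dist_v(\al_j,\al_{i+2})\ge9$, so $\ze$ is orthogonal to $\al_j$. Put $x=\ip\ze{\al_{i-1}}$, which equals $1$ or is at most $0$. Equation (\ref{null}) reads
\[
\sigma x+1+\sigma'y=0,
\]
where $\sigma$ is $1$ if the link preceding $\al$ is negative and $-1$ otherwise, and $\sigma'$ is defined likewise from the link following $\be$. There are two cases.
\begin{itemize}
\item If $\sigma'=-1$, then $|x|>1$, so $x<-1$ and $\sigma=1$. The distance from $\al_{i-1}$ to $\al_{i+2}$ is $8$, but it is at most $3+4$ through $\ze$.
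\item If $\sigma'=1$, then $y>-1$, for otherwise $\dist_v(\al_i,\al_{i+2})\le5$ instead of $6$. So $0<|x|<1$, whence $x<0$ and $\sigma=1$. The distance from $\al_{i-1}$ to $\al_{i+2}$ is $9$, but it is at most $4+4$ through $\ze$.
\end{itemize}
Both are impossible. It follows that $S$, and symmetrically $T$, is orthogonal to $e_i$.

If $\ze\in S$ did not commute with $\be$, we would have $\ze+\be=\xi+\xi'$ with $\xi,\xi'$ adjacent to $\be$. By Proposition~\ref{local}(3), their scalar products with $\al$ are at most $0$. These products add up to $0$, so $\xi,\xi'\in T$. This contradicts $\ip{\ze+\be}{e_i}=1$.

If $\al$ and $\be$ do not span a $2$-face, pair (\ref{rel}) with $\al+\be$. The left side tends to $1$. On the right, $\ip\ze{\al+\be}$ is at most $1$, and it is at most $0$ unless $\ze$ is one of the $2a$ elements adjacent to $\al$ or $\be$. So in the limit all the weight is on $S\cup T$. Pairing with $e_i$ gives $s=t=\frac12$. Pairing with $\al$ and with $\be$ then gives the weights of $S$ and $T$.
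\end{proof}

\subsection{Invariant quadratic forms}

For $\ga\in\Phi$, let $U_\ga$ be the span of the $\be$ with $D(\ga,\be)\le6$ or $D(-\ga,\be)\le6$. Its dimension is bounded, by Proposition~\ref{ball}. Let $q_\ga(x,y)$ be the scalar product of the orthogonal projections of $x$ and $y$ on $U_\ga$, and put $q_\ga(x)=q_\ga(x,x)$.

\begin{prop}\label{forms}
Let $\al,\be,\ga\in A_v$.
\begin{enumerate}
\item We have $q_\ga(v+\al)=q_\ga(v)$, that is, $q_\ga(\al)=-2q_\ga(v,\al)$.
\item If $\al$ and $\be$ commute, then $q_\ga(\al,\be)=0$.
\item If $\al$ and $\be$ span a hexagon, then $q_\ga(\al)=-2q_\ga(\al,\be)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\al\in U_\ga$. Then $v$ and $v+\al$ have the same norm and the same component orthogonal to $U_\ga$, which gives (1). Also $q_\ga(\al,\cdot)=\ip\al\cdot$, which gives (2) and (3).

Otherwise $\al$ commutes with $\ga$. An element of $G$ maps the edge $[v,v+\ga]$ to the parallel edge $[v+\al,v+\al+\ga]$, and therefore preserves $U_\ga$. By the first case, $q_\ga$ takes equal values at the two ends of either edge. This proves (1). Since $\ga\in A_{v+\al}$, assertion (1) also applies at $v+\al$. It gives $q_\ga(v+\al+\be)=q_\ga(v)$ in case (2), and $q_\ga(v+2\al+\be)=q_\ga(v)$ in case (3). Expanding these equalities and using (1) completes the proof.
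\end{proof}

We call the family $\pi(x)=(q_\ga(x))_{\ga\in A_v}$ the \emph{profile} of $x$, and define $\pi(x,y)$ in the same way.

\begin{prop}\label{profile}
The profiles of the elements of $A_v$, and of the differences of two adjacent elements, all have the same $\ell^2$-norm. Their $\ell^1$-norms are bounded.
\end{prop}

\begin{proof}
Let $\al\in A_v$ and $w=v+\al$. Let $\rho\in A_w$ be $-\al$, or $\ze-\al$ with $\ze$ adjacent to $\al$. If $\ga\in A_v\setminus A_w$, then $\ga$ does not commute with $\al$. If $\ga\in A_w\setminus A_v$, then $\ga$ does not commute with $-\al$. In both cases $\rho\in U_\ga$, so $q_\ga(\rho)=2$. The two sets have the same size. Hence $\sum_\ga q_\ga(\rho)^2$ is the same over $A_v$ and over $A_w$.

For $\rho=-\al$, this shows that the norm attached to an edge does not depend on its orientation. By edge-transitivity it is a constant. The case $\rho=\ze-\al$ then gives the assertion on differences.

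The Gram matrix of $A_v$ has operator norm at most $2b$. So $\sum_{\al\in A_v}q_\ga(\al)\le2b\dim U_\ga$ for each $\ga$. Sum over $\ga\in A_v$, and recall that each orbit of $G_v$ has at least $k/2$ elements. This bounds $\|\pi(\al)\|_1$, and hence also $\|\pi(\ze-\al)\|_1$.
\end{proof}

We now pass to the limit. Each $\ga\in\bA_v$ defines a finite-dimensional space $U_\ga$ and a form $q_\ga$, and profiles are now indexed by $\bA_v$. Let $M$ bound the $\ell^1$-norms. At most $M/\eta$ entries of a profile exceed $\eta$, and the others contribute at most $M\eta$ to its squared norm. So the $\ell^2$-norms pass to the limit, and the profiles of Proposition~\ref{profile} have a common norm $c>0$.

By Propositions~\ref{line} and~\ref{forms}(2), and the two descriptions of $e_i$ as an element of a closed span, we have $\pi(e_i,e_j)=0$ for $i\ne j$. Thus
\begin{equation}\label{diag}
\pi(e_i-e_j)=\pi(e_i)+\pi(e_j)\quad(i\ne j),\qquad\pi(e_i)=-\pi(u_i,u_{i+1}).
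\end{equation}

Call $i$ \emph{negative} if the link between $\al=\al_i$ and $\be=\al_{i+1}$ is negative. We claim that
\begin{equation}\label{half}
\|\pi(e_i)\|_2\le c/2\qquad\text{if $i$ is negative.}
\end{equation}
For a hexagon, $2\pi(e_i)=\pi(\al)$ by Proposition~\ref{forms}(3). Otherwise use the relation of Proposition~\ref{neg}. Applying Proposition~\ref{forms}(1) to (\ref{rel}) and taking the limit gives $\sum c_\ze\pi(\ze)=\pi(\al)+\pi(\be)$. Put $\ze'=\ze-\al$ for $\ze\in S$, and $\ze'=\ze-\be$ for $\ze\in T$. By Proposition~\ref{forms}(2),
\[
\pi(\al+\be)=\sum_Sc_\ze\pi(\ze,\al)+\sum_Tc_\ze\pi(\ze,\be)
=\pi(\al)+\pi(\be)-\frac12\sum_{S\cup T}c_\ze\pi(\ze').
\]
So $2\pi(e_i)=-2\pi(\al,\be)$ is a convex combination of the $\pi(\ze')$, which have norm $c$. This proves (\ref{half}).

Let $i<j$ be successive negative indices. By Proposition~\ref{line}, $j\le i+2$. Up to sign, $e_i-e_j$ is $\al_{i+1}$, or the difference of the adjacent elements $\al_{i+1}$ and $\al_{i+2}$. By (\ref{diag}), $\|\pi(e_i)+\pi(e_j)\|_2=c$. Together with (\ref{half}), this forces $\pi(e_i)=\pi(e_j)$.

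So all the infinitely many negative indices give the same profile. Fix one of them, say $i$, and take $\ga=\al_i$. Then $q_\ga(e_i)=1$, and hence $q_\ga(e_j)=1$ for every negative $j$. Infinitely many orthonormal vectors thus lie in the finite-dimensional space $U_\ga$. This contradiction shows that $a$ cannot be constant.

\section{Polytopes with many triangles}\label{many}

From now on $a\to\infty$.

\subsection{Hubs}

If five pairwise non-adjacent elements were adjacent to $\al$, their sum would have squared norm at most $10$ and scalar product $5$ with $\al$. This is impossible. By Ramsey's theorem, there are integers $N\to\infty$ such that every element of $A_v$ belongs to a clique of size $N$, that is, to a set of $N$ pairwise adjacent elements.

An infinite clique $\be_1,\be_2,\dots$ in $\bA_v$ can be written $\be_i=f+g_i$, where $f,g_1,g_2,\dots$ are orthonormal. Here $f$ is the norm limit of the averages of the $\be_i$, and also their weak limit. We call $f$ a \emph{hub} at $v$, and say that $\al\in\bA_v$ \emph{lies on} $f$ if $\ip\al f=1$. The barycenters of cliques of $A_v$ whose sizes tend to infinity converge to a hub.

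Taking weak limits, we see that $\ip\al f\le0$ if $\al$ does not lie on $f$, and then that distinct hubs have scalar product at most $0$. If $\al$ lies on two hubs $f$ and $f'$, the Cauchy--Schwarz inequality gives $\al=f+f'$ and $\ip f{f'}=0$. So $\al$ lies on one or two hubs.

If $\al$ lies on $f$, it is adjacent to almost all the $\be_i$. So $f-\al$ is a hub at $v+\al$, and $-\al$ lies on it. By edge-transitivity, either every element lies on one hub or every element lies on two. In both cases we write $\al=f+g$, with $f$ a hub, and call the orthogonal unit vectors $f$ and $g$ the \emph{ends} of $\al$. The ends of $-\al$ at $v+\al$ are $-f$ and $-g$.

\begin{prop}\label{ends}
Any two ends at $v$ are equal, opposite or orthogonal.
\end{prop}

\begin{proof}
\emph{Two hubs.} All the ends are hubs. Suppose that $\ip f{f'}=-x$ with $0<x<1$. Choose $\al=f+g$ and $\be=f'+g'$ in $\bA_v$ with $\ip g{f'}$, $\ip{g'}f$ and $\ip g{g'}$ very small. Put $\theta=(1-x)/2$, and consider the linear form given by $f+f'+\theta(g+g')$. It is close to $2\theta$ on $f$ and $f'$, close to $\theta$ on $g$ and $g'$, and at most $0$ on every other hub.

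The vector $f+f'$ is not in $\bA_v$. Neither are $f+g'$ and $f'+g$, whose scalar products with $\be$ and $\al$ respectively are close to $1-x$. So the form is close to $3\theta$ on $\al$ and $\be$, and at most about $2\theta$ elsewhere on $\bA_v$. Hence $\al$ and $\be$ eventually span a $2$-face. Their scalar product is close to $-x$, contrary to Proposition~\ref{local}(1).

\emph{One hub.} We first show that $\ip g{f'}=0$ for every $\al=f+g$ and every hub $f'$. Suppose that $|\ip g{f'}|=2\eta>0$. Eventually, any two barycenters of cliques of size $N$ in $A_v$ are very close or at distance greater than $1$, so these barycenters fall into clusters. The cliques through a given element determine a single cluster. Hence there are at most $k/N$ clusters.

Call a pair formed by $\be\in A_v$ and a cluster \emph{marked} if $|\ip{\be-f_1}{f_2}|>\eta$ for some barycenter $f_1$ of an $N$-clique through $\be$ and some $f_2$ in the cluster. This notion is invariant under $G_v$, so there are at least $k/2$ marked pairs. Some cluster is therefore marked with at least $N/2$ elements. In the limit we get a hub $f''$ and distinct elements $\be_i=f_i+g_i$ with $|\ip{g_i}{f''}|\ge\eta$.

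Now a bounded sequence with pairwise non-positive scalar products tends weakly to $0$. After extraction, the $f_i$ are all equal or all distinct. In the first case this observation applies to the $g_i$. In the second it applies to the $f_i$, and by Ramsey's theorem to a subsequence of the $\be_i$, since an infinite clique lies on one hub. In both cases a subsequence of the $g_i$ tends weakly to $0$, a contradiction.

For distinct $\al=f+g$ and $\be=f'+g'$ we thus have
\[
\ip\al\be=\ip f{f'}+\ip g{g'}.
\]
They are adjacent exactly when one pair of corresponding ends is equal and the other is orthogonal. If $f\ne f'$ and $g\ne g'$, an element adjacent to both must be $f+g'$ or $f'+g$, and its existence forces $\ip\al\be=0$. By Proposition~\ref{local}(3), $\ip\al\be\notin(-1,0)$ in this situation. Taking $g$ and $g'$ almost orthogonal shows that distinct hubs are orthogonal or opposite. It follows that $\ip g{g'}\in\{0,\pm1\}$, except perhaps when $f'=-f$ and $\ip g{g'}=-y$ with $0<y<1$.

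In this last case, the form given by $g+g'$ equals $1-y$ on $\al$ and $\be$. Let $h+g''$ be a third element. If $h$ is orthogonal to $f$, then $\ip{g''}g$ and $\ip{g''}{g'}$ are integers. Both vanish, for if one were $\pm1$ the other would be $\mp y$. If $h=f$, the first is $0$ or $-1$, so $g''\ne g'$ and the second is at most $0$. The case $h=-f$ is symmetric. Hence $\al$ and $\be$ span a $2$-face with scalar product close to $-1-y$, which is impossible.
\end{proof}

In particular, all scalar products in $\bA_v$ are integers.

\begin{prop}\label{zero}
Two elements which are orthogonal in $\bA_v$ are eventually orthogonal.
\end{prop}

\begin{proof}
Otherwise we have pairs of vertices as in Proposition~\ref{dist}(3) with $\eps\to0$, so that $c=|C|\to\infty$. Let $B$ be the $G$-orbit of such a pair, and let $E$ be the number of edges of $\P$. Every edge joins a member of some pair of $B$ to the clique of that pair. So $E\le2c|B|$.

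We claim that an edge $[v,v+\ga]$ is contained in the cliques of at most two pairs of $B$. If $\{v+\al,v+\be\}$ is such a pair, Proposition~\ref{dist}(3) shows that $(\al+\be)/2$ tends to a hub on which $\ga$ lies. Among three such pairs, two would give the same hub, so that $\al+\be=\al'+\be'$ in the limit. These two pairs are disjoint. Pairing the equality with $\al'$ and with $\be'$ shows that both are adjacent to $\al$ and to $\be$. But then $v+\al'$ and $v+\be'$ belong to the clique of the first pair, although they are not neighbors. This proves the claim.

Therefore $\binom c2|B|\le2E\le4c|B|$, and $c\le9$, a contradiction.
\end{proof}

\subsection{Global coordinates}

\begin{prop}\label{transport}
For $\al\in\bA_v$, the ends at $v$ and at $w=v+\al$ are the same up to sign.
\end{prop}

\begin{proof}
Let $L$ be the group generated by the ends at $w$. Its unit vectors are these ends and their opposites, and it contains the weak limits of its bounded sequences. By symmetry, it suffices to show that every end at $v$ is in $L$. This holds for the ends $f,g$ of $\al$ and for their opposites.

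If $\be\in\bA_v$ and $\ip\al\be\ge0$, then $\be\in L$. Indeed, if the product is $1$, then $\be-\al\in\bA_w$. If it is $0$, then $\be-\al$ is a sum of two elements of $\bA_w$, by Propositions~\ref{zero} and~\ref{dist}(2). A hub other than $-f$ and $-g$ is a weak limit of such elements $\be$, so it lies in $L$.

There remains, in the case of one hub, the end $g'\ne\pm g$ of an element $\be=f'+g'$. We are done if some element with end $g'$ has non-negative scalar product with $\al$. Otherwise $f'=-f$, and $\be$ is the only element with end $g'$. The form given by $\al+3g'$ then equals $2$ on $\al$ and $\be$, and is at most $1$ elsewhere. So $\al$ and $\be$ span a hexagon, and $\al+\be\in\bA_w$. Thus $\be$ and $g'$ are in $L$.
\end{proof}

\begin{prop}\label{model}
Eventually there are an integer $n$, an action of $G$ on $\RR^n$ by signed permutations, and an equivariant map $x\mapsto\hat x$ from $X$ to $\RR^n$, with the following properties.
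\begin{enumerate}
\item The image $\hat\al$ of an edge $\al\in A_x$ has the form $\pm\eps_i\pm\eps_l$ with $i\ne l$. Every index occurs in some edge at $x$.
\item For $\al,\be\in A_x$, the integer nearest to $\ip\al\be$ is $\ip{\hat\al}{\hat\be}$. The two numbers are equal if this integer is non-negative.
\item The map is affine on each $2$-face, and on each square formed by two commuting edges.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_x$ be the set of vectors $\pm f$ and $\pm(\al-f)$, where $\al\in A_x$ and $f$ is the barycenter of an $N$-clique of $A_x$ through $\al$. Their limits are the ends at $x$ and their opposites. By Proposition~\ref{ends}, $E_x$ eventually falls into $2n$ clusters of arbitrarily small diameter, close to an orthonormal system and its opposite. By Proposition~\ref{transport}, proximity identifies the clusters at neighboring vertices.

A $2$-face has at most six sides, so these identifications compose to the identity around it. The $2$-skeleton of $\P$ is simply connected. Hence the clusters at all vertices are identified with a single set $\{\pm\eps_1,\dots,\pm\eps_n\}$, on which $G$ acts.

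Define $\hat\al$ as the sum of the two clusters approximating the ends of $\al$. Its coordinates are the integers nearest to the scalar products of $\al$ with the clusters at $x$, or at any vertex within three steps of $x$. So $\al\mapsto\hat\al$ respects reversal, and the linear relations between the sides of a $2$-face or of a square. By simple connectivity again, it comes from a map on $X$. We normalize this map to have mean zero, which makes it equivariant. The last assertion of (2) follows from Proposition~\ref{zero}.
\end{proof}

\section{Classification}\label{class}

We fix a term of the sequence for which Proposition~\ref{model} holds, and prove that it satisfies Theorem~\ref{main}. An edge at $x$ will be named by its image $e+e'$, where $e,e'\in\{\pm\eps_i\}$. We again call $e$ and $e'$ its ends. The \emph{height} of $e$ at $x$ is $\ip{\hat x}e$. Since $|\hat x|$ is constant, the two heights of an edge add up to $-1$. The reversed edge has the same two heights. So this unordered pair is the same for all edges.

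Proposition~\ref{local}(4) gives the following rule.
\begin{quote}
$(*)$ Two edges at $x$ which involve four different coordinates commute, unless their four ends can be regrouped into two other edges at $x$.
\end{quote}

\begin{prop}\label{isom}
If $\ip\al\be=\ip{\hat\al}{\hat\be}$ for all $\al,\be\in A_v$, then $x\mapsto\hat x$ extends to an isometric embedding of $\P$.
\end{prop}

\begin{proof}
By equivariance, at each vertex the map $\al\mapsto\hat\al$ extends to a linear isometry from $V$ into $\RR^n$. The isometries at two neighboring vertices agree on all the $2$-faces containing their edge, and these faces span $V$. So they all coincide.
\end{proof}

\begin{prop}\label{pivot}
Suppose that $\P$ is so embedded, and let $F$ be a face with vertices in a translate of $\{0,1\}^n$. For each vertex $x$ of $F$, assume that the supports of the edges of $F$ at $x$ form a connected graph $H_x$ on $\{1,\dots,n\}$. If an edge vector $\ga$ of $F$ has support $\{i,l\}$, and $t$ is a third index, then some triangle of $F$ has $\ga$ as a side and involves exactly the coordinates $i,l,t$. In particular, every pair of indices supports an edge of $F$.
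\end{prop}

\begin{proof}
Among the vertices of $F$ at which $\ga$ is an edge, choose $x$ minimizing the distance from $t$ to $\{i,l\}$ in $H_x$. Suppose that a shortest path $t,y,z,\dots$ has length at least $2$, and let $\al$ be its first edge. By $(*)$, $\al$ commutes with $\ga$ and with all the edges of the path after the second. It is adjacent to the second, so $H_{x+\al}$ contains $\{t,z\}$. This contradicts the choice of $x$. The distance is therefore $1$, which gives the triangle.
\end{proof}

\subsection{Polytopes with two coordinate values}

Suppose that no two ends at a vertex are opposite. All the products $\ip{\hat\al}{\hat\be}$ are non-negative, so Proposition~\ref{isom} applies. At each vertex, a given coordinate varies along the edges in only one direction. It is therefore at its maximum or its minimum on $\P$, and these two values differ by $1$. So $\P$ is of type (II).

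By Proposition~\ref{prime}, Proposition~\ref{pivot} applies to $F=\P$. By edge-transitivity, all pairs of indices support the same number of elements of $\Phi$. If this number is four, then $\Phi=D_n$. If it is two, change signs so that $\eps_1-\eps_t\in\Phi$ for all $t\ne1$. The triangles of Proposition~\ref{pivot} then give $\Phi=A_{n-1}$.

\subsection{Rows and columns}

In the rest of this section, two opposite ends occur at a vertex. Their heights are opposite, so they cannot be two distinct numbers with sum $-1$. They are therefore $0$, and every edge has heights $-1$ and $0$. In particular $\hat x\in\{0,\pm1\}^n$. We write an edge as $f+g$, where the \emph{row} $f$ has height $-1$ and the \emph{column} $g$ has height $0$. Each non-zero coordinate of $\hat x$ gives one row. The reversed edge has row $-g$ and column $-f$.

The only pairs with $\ip{\hat\al}{\hat\be}<0$ are of the form $\al=f+g$, $\be=f'-g$, with $f\ne f'$. An element adjacent to both would be $f+f'$, which is not an edge. So $\ip\al\be\le-1$, by Proposition~\ref{local}(3). Suppose that a second such pair $\xi,\xi'$ satisfies $\hat\xi+\hat\xi'=\hat\al+\hat\be$. Then
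\begin{equation}\label{exact}
0\le|\al+\be-\xi-\xi'|^2=4+2\ip\al\be+2\ip\xi{\xi'},
\end{equation}
and hence $\ip\al\be=-1$.

Call the oriented edge $f+g$ at $x$ \emph{double} if $f-g$ is also an edge at $x$. If one oriented edge is double, all are. Indeed, if $f+g$ and $f-g$ commute, then $f+g$ is double in both orientations. If they do not, Proposition~\ref{local}(4) gives two edges $f\pm h$ at $x$ with $h\ne\pm g$. The third side of the triangle spanned by $f+g$ and $f+h$ is then double in both orientations. In either case edge-transitivity concludes.

\subsection{Root system $D_n$}

Suppose that all edges are double. We may take $\xi=f'+g$ and $\xi'=f-g$ in (\ref{exact}), so Proposition~\ref{isom} applies. Following an edge $f+g$ and then the edge $-g+f$ changes the sign of one coordinate. Thus $X$ is invariant under all sign changes.

The vertices with non-negative coordinates form the face $F$ on which the sum of the coordinates is maximal. Its edges have the form $\eps_i-\eps_l$, so its vertices are the bases of a matroid \cite[Theorem 4.1]{GGMS}. Hence $\P$ is of type (III). Propositions~\ref{prime} and~\ref{pivot} show that every $\eps_i-\eps_l$ is an edge vector of $F$. By sign changes, $\Phi=D_n$.

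\subsection{Root system $A_{n-1}$}

Suppose finally that no edge is double. The triangles on an edge put its row in bijection with the row of the reversed edge, and likewise for columns. By edge-transitivity, all rows at all vertices contain the same number of edges, and so do all columns.

Let $w$ be reached from $x$ by the edge $f+g$. Let $f'$ be a row such that $f'+g$ is not an edge at $x$. Then $f'-f$ is not an edge at $w$, since it would complete a triangle. By $(*)$, applied at $x$ and at $w$, the row $f'$ is unchanged outside the coordinates of $f$ and $g$. As its size is constant, we obtain:
\begin{quote}
$(**)$ $f'+f$ is an edge at $w$ if and only if $f'-g$ is an edge at $x$.
\end{quote}

Now let $f+g$ and $f'-g$ be edges at $x$. Let $f+h$ be another edge in the row $f$, leading to a vertex $y$. We show that $f'-h$ is an edge at $x$.

First, $f'+h$ is not an edge at $x$. Otherwise it would commute with $f+g$ by $(*)$, and $f'+g$ would be an edge at $y$. But $f'-g$ commutes with $f+h$, so it is also an edge at $y$, and we would have a double edge.

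By $(**)$, $f'+f$ is an edge at $w$, whereas $f'+h$ is not. The step from $w$ to $y$ is $-g+h$, so it leaves the row $f'$ unchanged outside the coordinates of $g$ and $h$. Thus $f'+f$ is an edge at $y$. Applying $(**)$ to the step from $x$ to $y$ shows that $f'-h$ is an edge at $x$.

Let $C$ be the set of columns of the row $f$. We have shown that the set of columns of $f'$ is $-C$. The same argument shows that each row meeting $C$ or $-C$ has $C$ or $-C$ as its set of columns. By Proposition~\ref{prime}, these are all the rows. After changing the signs of the coordinates, the edges at $x$ are therefore exactly
\[
\eps_l-\eps_i\qquad\text{with }\hat x_i=\hat x_l+1.
\]
All columns have the same size, so $\hat x$ has as many coordinates $1$ as $-1$. By $(**)$ and the triangles, this description holds with the same signs at each neighbor of $x$, and hence at every vertex. So the image of $X$ is the set of all permutations of $\hat x$.

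It remains to check that $\ip\al\be=-1$ for $\al=f+g$ and $\be=f'-g$. If $|C|\ge2$, use (\ref{exact}) with $\xi=f+h$ and $\xi'=f'-h$. If $|C|=1$, add a vector of the cluster $f$ to a vector of the cluster $f'$. The resulting linear form is close to $1$ on $\al$ and $\be$, and close to $0$ on the other edges at $x$. So $\al$ and $\be$ span a hexagon.

By Proposition~\ref{isom}, $\P$ is of type (I), and $\Phi=A_{n-1}$. This completes the proof of Theorem~\ref{main}.

\section{Description of the edge-transitive lattice polytopes}

Corollary~\ref{cor} follows from Proposition~\ref{prime}, Theorem~\ref{main} and the finiteness in each dimension. For its last assertion, note that the reflection in an edge vector exchanges the two endpoints of the edge. So the vertices lie in one orbit of the Weyl group $W$, and $\P$ is a Coxeter matroid polytope in the sense of \cite{BGW}. Table~1 gives the dominant weight $s_0$ of this orbit for prime polytopes of dimension at least $d_0$.

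\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|l|l|}
\hline
Type&$\Phi$&$s_0$&Vertices&Example\\
\hline\hline
(I)&$A_{n-1}$&$\om_j+\om_{n-j}$&the whole orbit $W.s_0$&root polytope\\
\hline
(II)&$A_{n-1}$&$\om_j$&bases of a matroid&hypersimplex\\
\hline
(II)&$D_n$&$\om_{n-1}$ or $\om_n$&an even delta-matroid&demicube\\
\hline
(III)&$D_n$&$\eps_1+\dots+\eps_j$&signed bases of a matroid&cocube\\
\hline
\end{tabular}
\caption{Prime edge-transitive lattice polytopes of large dimension}
\end{table}

\begin{remark}
Exceptions to Theorem~\ref{main} exist in small dimension: the Gosset polytopes $2_{21}$, $3_{21}$ and $4_{21}$ have root systems $E_6$, $E_7$ and $E_8$. Our proof gives no value for $d_0$, and does not decide whether $\Phi(\P)$ is a root system for every exception. In types (II) and (III) it does not say which matroids and delta-matroids occur, a question about permutation groups. The lattice enters the proof of the theorem in two ways: it restricts the $2$-faces to triangles, squares and hexagons, and it gives $\lambda\ge1$. We do not treat edge-transitive polytopes with irrational coordinates.
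\end{remark}

\end{document}
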